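# A short proof of the ETH lower bounds for scheduling on identical machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jansen and Zhang proved that, under the exponential time hypothesis (ETH), $P||C_{max}$ has no PTAS of running time $2^{O((1/\epsilon)^{1-\delta})}+n^{O(1)}$ for any $\delta>0$. We give a short self-contained proof, which also yields a stronger bound. Under ETH:

- $P||C_{max}$ has no PTAS of running time $2^{o((1/\epsilon)/\log(1/\epsilon))}|I|^{O(1)}$.
- $P||C_{max}$ has no exact algorithm of running time $2^{o(n/\log n)}$, even when the $n$ processing times are $O(n)$.

The reduction has two kinds of jobs and puts three jobs on every machine. Its analysis applies one observation about sorted lists three times. We also give a short proof of the known bounds for a fixed number of machines.

**Keywords:** Scheduling; Approximation schemes; Exponential time hypothesis; Lower bounds

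## 1 Introduction

Strong NP-hardness shows that an approximation scheme cannot be polynomial in $1/\epsilon$ unless $P=NP$. To determine how fast its running time must grow, one needs a quantitative assumption. We use that of Impagliazzo, Paturi and Zane [7].

**Exponential Time Hypothesis (ETH).** For some $\sigma>0$, no algorithm decides 3SAT on $N$ variables in time $O(2^{\sigma N})$.

By the Sparsification Lemma [7], ETH implies the same statement, with a smaller $\sigma$, when $N$ counts clauses. This is the only result that we use without proof.

In $P||C_{max}$, $n$ jobs with positive integer processing times, or sizes, are to be assigned to $m$ identical machines. The goal is to minimize the largest load, called the makespan. For fixed $m$ the problem is written $Pm||C_{max}$. The input length is $|I|$.

Hochbaum and Shmoys [6] gave the first PTAS for $P||C_{max}$. Jansen, Klein and Verschae [9] made the exponent nearly linear in $1/\epsilon$, and Jansen [8] recently reached $2^{O((1/\epsilon)\log(1/\epsilon))}+O(n)$ arithmetic operations. The nearly matching lower bound is the main theorem of Chen, Jansen and Zhang [2]. We know of no other proof of it, and the lower bound in [8] still rests on their reduction. For the related $\ell_q$-norm objective, Chen, Tao and Verschae [3] obtain a lower bound from constructions connected with progression-free sets.

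We prove the following.

**Theorem 1.** *Assuming ETH, $P||C_{max}$ has no PTAS of running time $2^{o((1/\epsilon)/\log(1/\epsilon))}|I|^{O(1)}$. In particular, for every $\delta>0$ it has none of running time $2^{O((1/\epsilon)^{1-\delta})}+n^{O(1)}$.*

**Theorem 2.** *Assuming ETH, $P||C_{max}$ cannot be solved exactly in time $2^{o(n/\log n)}$, even if all processing times are $O(n)$.*

**Theorem 3.** *Assuming ETH, $Pm||C_{max}$ has neither an FPTAS of running time $(1/\epsilon)^{o(m)}|I|^{O(1)}$ nor an exact algorithm of running time $2^{o(\sqrt m)\cdot\sqrt{|I|}}$.*

Together these imply Theorems 1–4 of [2]. Theorem 3 is not new: it follows from the reduction of Bringmann, Dürr and Węgrzycki [1]. We include a short proof in Section 3, which is not needed for Theorems 1 and 2.

*Table 1: Running times excluded under ETH, up to polynomial terms.*

| Algorithm | In [2] | Here |
|---|---|---|
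| PTAS, arbitrary $m$ | $2^{O((1/\epsilon)^{1-\delta})}$ | $2^{o((1/\epsilon)/\log(1/\epsilon))}$ |
| Exact, sizes $O(n)$ | $2^{O(n^{1-\delta})}$ | $2^{o(n/\log n)}$ |
| FPTAS, fixed $m$ | $(1/\epsilon)^{O(m^{1-\delta})}$ | $(1/\epsilon)^{o(m)}$, also from [1] |
| Exact, fixed $m$ | $2^{O(m^{1/2-\delta}\sqrt{\lvert I\rvert})}$ | $2^{o(\sqrt m)\sqrt{\lvert I\rvert}}$, also from [1] |

Our main reduction keeps three ideas of [2]. Huge jobs leave gaps of prescribed sizes. Truth values travel along chains of jobs, which are named by a group in a recursive partition and a rank within that group. Jobs are forced into their gaps by considering the smallest first.

The simplification is that variables, clauses and chain links all become vertices of one graph, and every gap becomes an edge. The five kinds of small jobs and six kinds of huge jobs in [2] are thereby replaced with one kind of each. The sizes in [2] are polynomials of degree $1/\delta$, analysed by counting regular and singular terms and then by an induction over the different kinds of gaps. Here a vertex has three coordinates, and the same lemma handles each of them.

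## 2 Scheduling on an Arbitrary Number of Machines

Call a CNF formula *normal* if every clause has one, two or three literals, and every variable has exactly two positive occurrences and one negative occurrence. A clause may mention a variable more than once.

**Theorem 4.** *Given a normal formula with $N$ variables, one can construct in polynomial time an integer $K=\Theta(N\log N)$ and an instance of $P||C_{max}$ with $\Theta(N\log N)$ jobs of size at most $K$, such that the formula is satisfiable if and only if some schedule has makespan at most $K$.*

Normal formulas are hard by Tovey's transformation [10].

**Lemma 1.** *Assuming ETH, there is $\sigma>0$ such that satisfiability of normal formulas with $N$ variables cannot be decided in time $O(2^{\sigma N})$.*

*Proof.* Take a 3SAT formula with $\mu$ nonempty clauses. For each variable, replace its $d$ occurrences by new variables $z_1,\dots,z_d$. Add the clauses $(z_i\vee\neg z_{i+1})$, with indices modulo $d$, which force them to be equal. Each new variable occurs three times and with both signs. If it has two negative occurrences, negate it everywhere. The result is normal, is equisatisfiable with the original, and has at most $3\mu$ variables. ∎

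Theorems 1 and 2 follow from these two statements. As loads are integers, a PTAS with $\epsilon=1/(K+1)$ decides whether makespan $K$ is achievable. Both $K/\log K$ and $n/\log n$ are $O(N)$, and $K=O(n)$. So either of the excluded algorithms would decide normal formulas in time $2^{o(N)}$, contrary to Lemma 1.

The rest of this section proves Theorem 4.

### 2.1 Overview of the Reduction

We first restate satisfiability as a problem of placing tokens on the edges of a graph, in the spirit of the hardness proof for graph balancing [5]. Tokens will become jobs and edges will become machines. We then give the vertices small integer labels, which will keep each token on an edge at its own vertex.

**The graph.** Let $L=\lceil\log_2(3N)\rceil\ge2$. The graph $G$ has a vertex for every clause and every variable. For each occurrence $e$ of a variable $z$ in a clause $c$, it has a path
$$c=v_0(e),\ v_1(e),\ \dots,\ v_L(e)=z,$$
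whose inner vertices lie on no other path. Thus $G$ has $3NL$ edges.

Put $w(e)=1$ if $e$ is positive and $w(e)=2$ if $e$ is negative. For each variable, write $e_1,e_2$ for its positive occurrences and $e_3$ for its negative one. Every edge on the path of $e$ has *capacity* $w(e)$, except that the last edge of $e_2$ has capacity $2$. So the three edges at a variable have capacities $(1,2,2)$.

Each vertex owns as many *tokens* as it has edges, with the following values:

- A clause owns one token $1$, and its other tokens are $0$.
- An inner vertex on the path of $e$ owns $0$ and $w(e)$.
- A variable owns $0$, $1$ and $2$.

In a *placement*, every vertex distributes its tokens, one to each incident edge. The placement is *valid* if the two tokens on each edge sum to at most its capacity.

**Lemma 2.** *The formula is satisfiable if and only if $G$ has a valid placement.*

*Proof.* Given a satisfying assignment, select one true occurrence in each clause and put the clause's token $1$ on its path. On selected paths, let every inner vertex put $0$ towards the clause and $w(e)$ towards the variable. On the other paths do the opposite. This respects the capacity of every edge not incident to a variable.

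The three edges at a variable $z$ have now received at most $(1,1,0)$ if $z$ is true, and at most $(0,0,2)$ if $z$ is false. Let $z$ add $(0,1,2)$ in the first case and $(1,2,0)$ in the second. The totals are at most $(1,2,2)$.

Conversely, take a valid placement, and call $e$ *selected* if its path receives the clause's token $1$. In that case $v_1(e)$ must put $0$ on the first edge, and hence $w(e)$ on the second. This repeats along the path, so the last edge receives $w(e)$ from $v_{L-1}(e)$.

Suppose that the negative occurrence $e_3$ of $z$ is selected. Then $z$ must put its $0$ on the path of $e_3$, hence its $1$ on that of $e_1$ and its $2$ on that of $e_2$. This fills the last edges of $e_1$ and $e_2$, so neither is selected. Now set each variable to false exactly when its negative occurrence is selected. Every selected literal is then true, and every clause has one. ∎

**Defining the labels.** Number the clauses $0,1,2,\dots$; all these numbers are below $2^L$. List the occurrences so that the three occurrences of each variable are consecutive. A vertex $v=v_j(e)$, where $e$ lies in clause number $c$, has *level* and *block*
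$$\ell(v)=j,\qquad b(v)=2^j\lfloor c/2^j\rfloor .$$
These are well defined at the shared vertices, since a clause $c$ has block $c$ and a variable has block $0$.

Vertices with the same level and block form a *group*. Go through the paths in list order, and number the vertices of each group $0,1,2,\dots$ as they are first met. This number is the *rank* $r(v)$. Level, block and rank together determine the vertex. Ranks have two further properties.

**(R1)** $r(v)<3\cdot2^{\ell(v)}$. Indeed, a group of level $j$ is met by the paths of at most $2^j$ clauses.

**(R2)** As we go through the paths in list order, the ranks met in any one group never decrease. Indeed, a group of level $0$ is a single vertex, an inner vertex is met only once, and a variable is met by three consecutive paths.

Let $A=18\cdot2^L$ and $M=A(L+1)$. The *label* of $v$ is
$$p(v)=A\,\ell(v)+9\,b(v)+r(v).$$
From $b(v)\le2^L-2^{\ell(v)}$ and (R1) we get
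$$0\le 9b(v)+r(v)<A/2,\qquad 0\le p(v)<M. \tag{1}$$

### 2.2 Construction of the Instance

Let $K=36M$, and take one machine for each edge of $G$. There are two kinds of jobs.

- A token of value $t$ owned by $v$ gives a *token job* of size $6M+3p(v)+t$.
- An edge $uv$ gives a *huge job* of size $K-g(uv)$, which leaves the *gap*
$$g(uv)=12M+3p(u)+3p(v)+\operatorname{cap}(uv).$$

There are $9NL$ jobs, and $K=648\cdot2^L(L+1)=\Theta(N\log N)$.

If the formula is satisfiable, Lemma 2 gives a valid placement. Schedule the huge job of each edge together with the two tokens placed on that edge. Every load is then at most $K$.

### 2.3 From Scheduling to 3SAT

Consider a schedule of makespan at most $K$. By (1), every gap is at most $12M+6(M-1)+2<18M=K/2$. So each machine holds exactly one huge job, and we identify the machine with the corresponding edge. Three token jobs have total size at least $18M$ and fit in no gap. As there are twice as many tokens as edges, each machine holds exactly two.

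Suppose that the edge $uv$ holds tokens of values $t_1,t_2$, owned by $u',v'$. Then
$$3p(u')+3p(v')+t_1+t_2\ \le\ 3p(u)+3p(v)+\operatorname{cap}(uv).$$
Since $\operatorname{cap}(uv)\le2$, this gives $p(u')+p(v')\le p(u)+p(v)$. Summed over all edges, both sides equal $\sum_v\deg(v)\,p(v)$. Hence on every edge
$$p(u')+p(v')=p(u)+p(v)\qquad\text{and}\qquad t_1+t_2\le\operatorname{cap}(uv). \tag{2}$$

It remains to show that $\{u',v'\}=\{u,v\}$. We use the following observation.

**Lemma 3.** *Consider a list of pairs of cells, where each cell has a class and holds a number. Suppose that the two cells of each pair have different classes, and that within each class the numbers never decrease along the list. If the numbers are permuted within classes and every pair keeps its sum, then every cell keeps its number.*

*Proof.* Suppose that all pairs before a given pair are unchanged. Each of its cells originally held the smallest number of its class that is not used by the earlier pairs. So neither of its two numbers can decrease. Their sum is unchanged, so neither changes. The lemma follows by induction. ∎

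**Lemma 4.** *On every edge $uv$ we have $\{u',v'\}=\{u,v\}$.*

*Proof.* Regard the two ends of each edge as a pair of cells. Every vertex owns as many tokens as it has edges. Therefore replacing $u,v$ by $u',v'$ on all edges permutes the contents of the cells. We show that every cell keeps its level, then its block, then its rank.

*Levels.* Divide the equation in (2) by $A$ and round down. By (1),
$$\ell(u')+\ell(v')=\ell(u)+\ell(v).$$
This sum is odd, so we may name $u',v'$ such that $\ell(u')\equiv\ell(u)$ and $\ell(v')\equiv\ell(v)\pmod 2$. List the edges by their lower level, and let the class of a cell be the parity of its level. Within each class the levels never decrease. By Lemma 3, every cell keeps its level.

*Blocks.* For an edge between levels $j$ and $j+1$, the equation in (2) now reads
$$9\big(b(u')+b(v')\big)+\big(r(u')+r(v')\big)=9\big(b(u)+b(v)\big)+\big(r(u)+r(v)\big).$$
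On each side, the first term is a multiple of $9\cdot2^j$. By (R1), the second is less than $3\cdot2^j+3\cdot2^{j+1}=9\cdot2^j$. So every edge keeps both its sum of blocks and its sum of ranks. List the edges by the clause number of their path, and let the class of a cell be its level. Within each class the blocks never decrease. By Lemma 3, every cell keeps its block.

*Ranks.* List the edges by the position of their path in the list of occurrences, and let the class of a cell be its group. By (R2) and Lemma 3, every cell keeps its rank.

The three coordinates determine the vertex, so $u'=u$ and $v'=v$. ∎

By Lemma 4 and (2), the schedule describes a valid placement. By Lemma 2, the formula is satisfiable. This proves Theorem 4, and with it Theorems 1 and 2.

**Remark.** The levels of $G$ are the rounds of a merge sort, which starts with the occurrences grouped by clause and ends with them sorted by variable. Each round removes one bit from the block and adds one to the rank. This is why $O(N)$ labels per level suffice.

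## 3 Scheduling on a Fixed Number of Machines

**Theorem 5.** *Given $m\ge2$ and a normal formula with $N\ge m$ variables, one can construct in polynomial time an integer $K=2^{O(N/m+m\log N)}$ and $O(N)$ jobs of size at most $K$, such that the formula is satisfiable if and only if some schedule on $m$ machines has makespan at most $K$. The implied constants are absolute.*

For fixed $m$ and large $N$, this gives $\log K=O(N/m)$ and $|I|=O(N^2/m)$. Take $\epsilon=1/(K+1)$. Either algorithm in Theorem 3 would decide normal formulas in time $2^{\delta_mN}N^{O(1)}$, where $\delta_m\to0$ as $m\to\infty$. For a large enough fixed $m$ this contradicts Lemma 1. So Theorem 3 follows from Theorem 5, which we now prove.

**Overview of the reduction.** We spread the textbook reduction from 3SAT to Subset Sum [4] over $k=m-1$ machines. As in [1, 2], a greedy coloring lets different machines reuse the same digits, and the last machine collects the unused jobs. As in [1], extra digits restrict where a job may go. The communication channels of [1] are not needed, because the machines simply compete for the slack jobs of the textbook reduction.

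**Defining the coloring.** Split the variables into sets $V_1,\dots,V_k$ of size at most $q=\lceil N/k\rceil$. Call variables and clauses *objects*. Let $S_i$ consist of $V_i$ and all clauses that mention a variable of $V_i$. Then $|S_i|\le4q$, and each object lies in at most three of the $S_i$. Hence greedy coloring gives a map $\chi$ from the objects to $\{0,\dots,12q-1\}$ that is injective on every $S_i$.

**Construction of the instance.** Let $D=8N$. An object $o$ has size
$$s(o)=D^k\,6^{\chi(o)}+\sum_{i:\ o\notin S_i}D^{i-1},$$
and the size of a multiset of objects is the sum of the sizes of its members. Jobs and targets are the following multisets.

- For each literal $\lambda\in\{z,\neg z\}$, a *literal job* contains $z$ and the clause of each occurrence of $\lambda$.
- For each clause $c$ with $|c|$ literals, there are $|c|-1$ *slack jobs* $\{c\}$.
- For $1\le i\le k$, the *target* $T_i$ contains each variable of $V_i$ and the clause of each occurrence of such a variable.

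Together, the jobs contain each variable twice and each clause $2|c|-1\le5$ times, which is fewer than $D$ objects in all. Let $P$ be their total size. The targets together contain each variable once and each clause $|c|$ times, so their total size is at most $P$.

Put $g_i=s(T_i)$ for $i\le k$, and $g_m=P-\sum_{i\le k}g_i$. Let $K=3P=2^{O(q+k\log N)}$, and add $m$ huge jobs of sizes $K-g_i>K/2$. The total size is now $mK$. So makespan $K$ is achievable exactly when there are disjoint sets $J_1,\dots,J_k$ of literal and slack jobs with $s(J_i)=s(T_i)$ for all $i$.

**Lemma 5.** *If a set $J$ of literal and slack jobs has size $s(T_i)$, then its objects form the multiset $T_i$.*

*Proof.* Both multisets have fewer than $D$ members, so the lowest $k$ base-$D$ digits add without carries. The digit of $D^{i-1}$ counts the members outside $S_i$. It is zero for $T_i$, so all objects of $J$ lie in $S_i$. For either multiset, the size divided by $D^k$ and rounded down is $\sum_o6^{\chi(o)}$. Since $\chi$ is injective on $S_i$ and multiplicities are at most $5$, the base-$6$ digits of this number determine the multiset. ∎

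**From 3SAT to scheduling.** Given a satisfying assignment, put into $J_i$ the job of the true literal of each variable in $V_i$. For each false occurrence of such a variable, add a slack job of its clause. A clause $c$ has at most $|c|-1$ false occurrences, so the sets $J_i$ can be chosen disjoint. The objects of $J_i$ form $T_i$.

**From scheduling to 3SAT.** By Lemma 5, the objects of $J_1\cup\dots\cup J_k$ are those of the targets. Each variable appears once among them, so exactly one of its two literal jobs is used. Make that literal true. Each clause $c$ appears $|c|$ times, and slack jobs supply at most $|c|-1$ of these copies. Hence $c$ belongs to the job of a true literal and is satisfied. This proves Theorem 5. ∎
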